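\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Def}{Definition}
\newtheorem*{Rem*}{\textsc{Remark}}
\newtheorem*{Cor*}{\textsc{Corollary}}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\n}{\mathbf{n}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Monodromy of the Lee-Yang Thermodynamic Bethe Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine which levels of the Thermodynamic Bethe Ansatz of the scaling Lee-Yang model are analytic continuations of one another in the volume. Two levels are connected if and only if they have the same spin and are both symmetric, or both non-symmetric, under space reflection. In particular, the energy of every symmetric state, with any number of particles, is a branch of the ground state energy. This answers a question left open by the Dorey-Tateo approach to excited states. The proof reduces the problem, at large and almost imaginary volume, to a finite system of transcendental equations.
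\end{abstract}

\section{Introduction}

The subject of this paper is the analytic continuation, with respect to the volume $r$, of the Thermodynamic Bethe Ansatz (TBA) of the scaling Lee-Yang model \cite{zamo}
\begin{equation}\label{eq:ground}
\log Y(\theta)=r\cosh\theta-\frac1{2\pi}\int_{\bb R}\varphi(\theta-\theta')L(\theta')\,d\theta' \,,\qquad L=\log\Big(1+\frac1Y\Big)\,,
\end{equation}
where
$$
\varphi=-i\,\frac{S'}{S}\,,\qquad S(\theta)=\frac{\sinh\theta+i\sin\frac\pi3}{\sinh\theta-i\sin\frac\pi3}\;.
$$
Equation (\ref{eq:ground}) describes the ground state. Our aim is to decide which excited states its continuation produces and, more generally, when two states are continuations of each other.

The idea that different energy levels are branches of one analytic function goes back to the work of Bender and Wu on the quartic oscillator \cite{wu}. For that problem, Eremenko and Gabrielov \cite{eremenko} proved that all levels of the same parity are connected.

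Dorey and Tateo \cite{dt1,dt2} brought the idea to integrable quantum field theory. They followed the solution of (\ref{eq:ground}) numerically to complex $r$, found equations for the one- and two-particle states, and conjectured the general $N$-particle equations
\begin{gather}\label{eq:A}
Y=Ae^{\delta}\,,\qquad A(\theta)=e^{r\cosh\theta}\prod_{j=1}^N\frac{S(\theta-a_j)}{S(\theta-b_j)}\,,\\ \label{eq:delta}
\delta(\theta)=-\frac1{2\pi}\int_\Gamma\varphi(\theta-\theta')L(\theta')\,d\theta'\,,\\ \label{eq:roots}
Y(a_j)=Y(b_j)=-1\,,\qquad j=1,\dots,N\;.
\end{gather}
For real $r$ one can take $\Gamma=\bb R$. The energy (without the bulk term, which is linear in $r$) and the momentum are
\begin{equation}\label{eq:EP}
\begin{aligned}
E&=-i\sum_j(\sinh a_j-\sinh b_j)-\frac1{2\pi}\int_\Gamma L(\theta)\cosh\theta\,d\theta\,,\\
P&=-i\sum_j(\cosh a_j-\cosh b_j)-\frac1{2\pi}\int_\Gamma L(\theta)\sinh\theta\,d\theta\;.
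\end{aligned}
\end{equation}
Excited state equations were obtained independently, from functional relations, by Bazhanov, Lukyanov and Zamolodchikov \cite{blz}, and later from the lattice by Bajnok, el Deeb and Pearce \cite{bajnok}.

At large volume a state is labelled by the set $\n=\{n_1,\dots,n_N\}\subset\bb Z+\frac{N-1}2$ of its Bethe-Yang quantum numbers. We call the corresponding triple $(Y,E,P)$ the \textit{level} $\n$. Its \textit{spin} is $\sum_jn_j$, and we say that it is \textit{symmetric} if $\n=-\n$.

It was observed in \cite{dt1} that analytic continuation preserves the spin and the symmetry. The converse question, whether all the levels allowed by these two obstructions are actually reached, was left open; see also the introduction of \cite{bajnok}. The published evidence that we know of is numerical or heuristic, and concerns particular levels.

In Theorem \ref{thm:main} below we prove that \textit{there is no other obstruction}. All levels of a given non-zero spin are connected. The levels of spin zero form exactly two classes, and the class of the ground state consists of all the symmetric levels.

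Our paths of continuation stay in the region where $r$ is large. There the integral term is a small perturbation, and two mechanisms produce monodromy. The first is the pinching of the contour near the points $r=i\pi(2M+1)$, which creates a pair of roots $a_j,b_j$. It was predicted in \cite{dt1}, by analogy with the Ising model. The second is the interaction of the roots through the pole of $S$ at $i\pi/3$. It is governed by a finite system, which we call the \textit{cluster equations}.

The plan of the paper is the following. In Section 2 we construct the levels. Section 3 deals with the monodromy of the cluster equations. In Section 4 we combine it with the creation of pairs and prove the theorem. The Appendix contains the facts we need about the Wright $\omega$ function.

\section{The levels}

We write $\Log$ for the principal logarithm. The function $S$ satisfies $S(\theta)S(-\theta)=1$ and $S(0)=-1$, and it has no zeros or poles in the strip $|\im\theta|<\frac\pi3$. There we put $\ell=\log(-S)$, with $\ell(0)=0$. Thus $\ell$ is odd and $\ell'=i\varphi$. Let
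$$
\Sigma=\Big\{|\im\theta|<\frac\pi5\Big\}\,,\qquad\Sigma_0=\Big\{|\im\theta|\le\frac\pi{12}\Big\}\;.
$$
Since $\frac\pi5+\frac\pi{12}<\frac\pi3$, the functions $S^{\pm1}$ and $\varphi$ are bounded on $\Sigma+\Sigma_0$. The roots $a_j,b_j$ will always lie in $\Sigma$.

Let $\Gamma_0$ be the path
$$
\theta=\sigma-i\chi(\sigma)\,,\quad\sigma\in\bb R\,,\qquad\chi(\sigma)=\max\Big(-\frac\pi{12},\min\Big(\sigma,\frac\pi{12}\Big)\Big)\;.
$$
A \textit{contour} $\Gamma$ is a piecewise smooth path in $\Sigma_0$ that coincides with $\Gamma_0$ outside a compact set. The branch of $L$ is required to be continuous on $\Gamma$ and to vanish at both ends.

We first solve the integral equation, treating the roots as parameters.

\begin{Lem}\label{lem:delta}
Fix $0<\kappa\le1$. Suppose that $\re(re^{-i\pi/12})>0$, that $|1+A|\ge\kappa$ on $\Gamma$, and that $\log(1+1/A)$ has a continuous branch $L_A$ on $\Gamma$ vanishing at both ends. Suppose also that
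$$
\e=\int_\Gamma\big(|L_A|+|1+A|^{-1}\big)\,|d\theta|
$$
is smaller than a constant depending only on $\kappa$. Then (\ref{eq:delta}) has exactly one solution $\delta$ that is holomorphic on $\Sigma$ with $\sup|\delta|\le\kappa/4$. It satisfies $\sup|\delta|=O(\e)$, it is holomorphic in $(r,a,b)$, and it does not change under small deformations of a compact part of $\Gamma$.
\end{Lem}
\begin{proof}
If $\sup|\delta|\le\kappa/4$, then $|e^{-\delta}-1|\le\kappa/2$ and
$$
L=L_A+\Log\Big(1+\frac{e^{-\delta}-1}{1+A}\Big)\;.
$$
The last term and its derivative with respect to $\delta$ are bounded by $4/|1+A|$. Hence the right hand side of (\ref{eq:delta}) has sup norm $O(\e)$ and Lipschitz constant $O(\e)$, and the contraction principle applies. The integrands decay at the ends of $\Gamma$ locally uniformly in $(r,a,b)$, so the iterates and their limit are holomorphic in these parameters. The last statement follows from Cauchy's theorem and uniqueness.
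\end{proof}

From now on $\delta$ denotes this small solution. Then (\ref{eq:roots}) is a holomorphic system of $2N$ equations for $(r,a,b)$. We call a solution \textit{regular} if the Jacobian with respect to $(a,b)$ is non-zero. A regular solution defines a germ $(Y,E,P)$ holomorphic in $r$, where $Y$ is regarded as a function of $\theta$ on the interior of $\Sigma_0$.

\begin{Def}
Two such germs are \textit{connected} if one is the analytic continuation of the other along a path in the $r$-plane.
\end{Def}

By the implicit function theorem, a continuous family of regular solutions, on a continuous family of contours, connects its endpoints. We will often use the following standard form of that theorem: a compact path of non-degenerate zeros of a holomorphic system survives every holomorphic perturbation that is uniformly small near the path.

If $\re r\ge0$ and $\im r\ge0$, then on $\Gamma_0$
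\begin{equation}\label{eq:decay}
\begin{aligned}
\re(r\cosh\theta)&=\re r\,\cosh\sigma\cos\chi+\im r\,\sinh\sigma\sin\chi\\
&\ge\tfrac12\re r+\tfrac14|r|(\cosh\sigma-1)\;.
\end{aligned}
\end{equation}
Hence there is $R=R(N)\ge1$ such that $|A|\ge2e^{|r|(\cosh\sigma-1)/4}$ on $\Gamma_0$, for all $a,b\in\Sigma^N$ and all $r$ in
$$
Q=\{\re r\ge R\,,\ \im r\ge0\}\;.
$$
For large $r\in Q$, Lemma \ref{lem:delta} therefore applies on $\Gamma_0$ and gives $\delta=O(|r|^{-1/2})$, uniformly in $a,b$. For large real $r$ we have $|Y|>1$ on $\Sigma_0$, and $\Gamma_0$ can be replaced by $\bb R$. The case $N=0$ defines the ground state, which is the level $\n=\emptyset$.

Let now $N\ge1$, and introduce the variables
\begin{equation}\label{eq:xy}
a_j=\frac{i\pi}6-\frac{2ix_j}r\,,\qquad b_j=-\frac{i\pi}6+\frac{2iy_j}r\,,\qquad\tau=-(\sqrt3\,r)^Ne^{-\frac{\sqrt3}2r}\;.
\end{equation}
For bounded $x,y$ we have
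\begin{gather*}
r\cosh a_j=\tfrac{\sqrt3}2r+x_j+O(1/r)\,,\qquad r\cosh b_j=\tfrac{\sqrt3}2r+y_j+O(1/r)\,,\\
\frac1{S(a_j-b_k)}=-\frac{x_j+y_k}{\sqrt3\,r}\,\big(1+O(1/r)\big)\,,
\end{gather*}
while $S(a_j-a_k)$ and $S(b_j-b_k)$ are $-1+O(1/r)$. So equations (\ref{eq:roots}) read
\begin{equation}\label{eq:exact}
e^{x_j}\prod_k(x_j+y_k)=\tau e^{\alpha_j}\,,\qquad e^{y_k}\prod_j(x_j+y_k)=\tau e^{\beta_k}\;.
\end{equation}
Here $\alpha_j,\beta_k$ are holomorphic in $(r,x,y)$, and they are $O(|r|^{-1/2})$ as $r\to\infty$ in $Q$, uniformly for bounded $x,y$.

Substitute $y_j=-x_j+\tau v_j$ in (\ref{eq:exact}) and divide by $\tau$. For $\tau=\alpha_j=\beta_k=0$ the result is
$$
e^{x_j}v_j\prod_{k\ne j}(x_j-x_k)=1\,,\qquad e^{-x_j}v_j\prod_{k\ne j}(x_k-x_j)=1\;.
$$
The quotient of these equations is $e^{2x_j}=(-1)^{N-1}$, and the first one then determines $v_j$. Thus the solutions are given by $x_j=i\pi n_j$, with distinct $n_j\in\bb Z+\frac{N-1}2$, and they are non-degenerate. Consequently, for each such set $\n$ there are $\rho_0,\tau_0>0$ such that, for $r$ in
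$$
\Omega=\{r\in Q:\ |r|\ge\rho_0\,,\ |\tau|\le\tau_0\}\,,
$$
system (\ref{eq:exact}) has a unique solution with $(x,v)$ near the limiting one. It is regular and holomorphic in $r$. We take $\rho_0$ so large that $[\rho_0,\infty)\subset\Omega$. Every point of $\Omega$ is joined to this half-line by an arc $|r|=\mathrm{const}$ inside $\Omega$.

\begin{Def}
The \textit{level} $\n$ is the triple $(Y_\n,E_\n,P_\n)$ given by this solution.
\end{Def}

\begin{Rem*}
As $r\to+\infty$, the roots $a_j,b_j$ equal $\pm\frac{i\pi}6+\frac{2\pi n_j}r+o(1/r)$. For $\n=\{0\}$ one finds $a_1-\frac{i\pi}6\sim i\sqrt3\,e^{-\sqrt3r/2}$. These asymptotics agree with those by which the states are identified in \cite{dt1}.
\end{Rem*}

The next lemma records the two known obstructions.

\begin{Lem}\label{lem:invariants}
\begin{itemize}
\item[(i)] $rP_\n=2\pi\sum_jn_j$.
\item[(ii)] $Y_\n$ is an even function of $\theta$ if and only if $\n=-\n$.
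\end{itemize}
\end{Lem}
\begin{proof}
(i) Since $|Y|>1$ on $\Gamma_0$, the function $L\,Y'/Y$ is there the derivative of $\mathrm{Li}_2(-1/Y)$, and its integral vanishes. Moreover $\int\delta'L\,d\theta=0$, because $\varphi'$ is odd. By (\ref{eq:A}) and (\ref{eq:delta}) this gives
$$
\frac r{2\pi}\int L\sinh\theta\,d\theta=i\sum_j\big(\delta(a_j)-\delta(b_j)\big)\;.
$$
Hence
$$
irP=\sum_j\big(r\cosh a_j+\delta(a_j)-r\cosh b_j-\delta(b_j)\big)\;.
$$
The factors $S$ cancel in $\prod_jY(a_j)/Y(b_j)=1$, so $e^{irP}=1$. On the other hand, $irP=\sum_j(x_j-y_j)+o(1)\to2\pi i\sum_jn_j$ as $r\to+\infty$.

(ii) The reflection $\theta\to-\theta$ exchanges $x$ and $y$. By uniqueness, $Y_\n(-\theta)=Y_{-\n}(\theta)$. The zeros of $Y_\n$ in the upper half of $\Sigma$ are the points $b_j+\frac{i\pi}3$, and they determine $\n$.
\end{proof}

\section{Cluster equations}

Dropping the error terms in (\ref{eq:exact}) and writing $\tau=e^w$, we get the \textit{cluster equations}
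\begin{equation}\label{eq:cluster}
e^{x_j}\prod_{k=1}^N(x_j+y_k)=e^w\,,\qquad e^{y_k}\prod_{j=1}^N(x_j+y_k)=e^w\;.
\end{equation}

\begin{Def}
A solution $X=(w,x,y)$ of (\ref{eq:cluster}) is a \textit{regular point} if the Jacobian with respect to $(x,y)$ is non-zero. Two points are \textit{linked} if they are joined by a path of regular points, up to a renumbering of the $x_j$ and of the $y_k$.
\end{Def}

The construction of Section 2, with $\alpha_j=\beta_k=0$, gives for each $\n$ a branch $X_\n(w)$ of regular points. It is defined for $\re w\ll0$, and $(x_j,y_j)\to(i\pi n_j,-i\pi n_j)$ as $\re w\to-\infty$.

Paths of regular points lift to the TBA. For the rest of the paper $M$ is a large integer and
$$
\mu=\pi(2M+1)\;.
$$
For bounded $w$, the equation
\begin{equation}\label{eq:w}
w=i\mu-\frac{\sqrt3}2r+N\Log(\sqrt3\,r)
\end{equation}
has a unique solution of the form $r_M(w)=\frac2{\sqrt3}(i\mu+N\log\mu)+O(1)$, which is holomorphic in $w$. At this point $\tau=e^w$, and $r_M(w)\to\infty$ in $Q$. Therefore, as $M\to\infty$, system (\ref{eq:exact}) at $r=r_M(w)$ converges to (\ref{eq:cluster}) locally uniformly in $(w,x,y)$. The implicit function theorem gives the following statement.

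\begin{Lem}\label{lem:lift}
Let $X=(w,x,y)$ be a regular point. For large $M$, the TBA at $r=r_M(w)$ has a unique solution $Z_M(X)$ whose variables (\ref{eq:xy}) are close to $(x,y)$, and this solution is regular. Moreover, for all large $M$:
\begin{itemize}
\item[(i)] if $X$ and $X'$ are linked, then $Z_M(X)$ and $Z_M(X')$ are connected;
\item[(ii)] if $\re w\ll0$, then $Z_M(X_\n(w))$ is connected with the level $\n$.
\end{itemize}
\end{Lem}

\subsection{Free points}

\begin{Def}
A solution of (\ref{eq:cluster}) is \textit{free} if all the sums $x_j+y_k$ lie in
$$
\Lambda=\{z:\ \re z+|\im z|>12N\}\;.
$$
Its \textit{labels} are the integers $u_j,d_k$ defined by
\begin{equation}\label{eq:labels}
\begin{aligned}
x_j+\sum_k\Log(x_j+y_k)&=w+2\pi iu_j\,,\\
y_k+\sum_j\Log(x_j+y_k)&=w+2\pi id_k\;.
\end{aligned}
\end{equation}
If the $u_j$ are distinct and the $d_k$ are distinct, we say that the point has \textit{type} $(U,D)$, where $U=\{u_j\}$ and $D=\{d_k\}$.
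\end{Def}

Let $\Phi(x,y)\in\bb C^{2N}$ be the left hand side of (\ref{eq:labels}). Since $|z|>8N$ on $\Lambda$, we have $\|\Phi'-1\|\le\frac14$, with respect to the sup norm, whenever all the sums $x_j+y_k$ lie in $\Lambda$. Thus free points are regular, and $\Phi$ is injective on every convex set where this condition holds. In particular it is injective on
$$
\mathcal G=\{(x,y):\ \re(x_j+y_k)>12N\ \text{ for all }j,k\}\;.
$$

\begin{Lem}\label{lem:free}
Two free points with the same labels are linked.
\end{Lem}
\begin{proof}
Along a solution of (\ref{eq:labels}), the derivatives $dx_j/dw$ and $dy_k/dw$ differ from $1$ by at most $\frac13$. Move $w$ horizontally to the right. For $z=x_j+y_k$, the quantity $\re z+|\im z|$ increases, and $\re z$ increases with speed at least $\frac43$. So the solution exists for all times, stays free, and goes arbitrarily deep into $\mathcal G$.

Bring both points in this way to the same large value of $\re w$. Then move one of them vertically until the values of $w$ agree. This changes $(x,y)$ by a bounded amount, so it remains in $\mathcal G$. By injectivity the two points now coincide.
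\end{proof}

We next show that every level can be continued to a free point. The main step is to exclude that the roots escape to infinity at a finite value of $w$.

\begin{Lem}\label{lem:escape}
The branch $X_\n$ is linked to a free point of some type $(U,D)$. We have
$$
\sum_{u\in U}u-\sum_{d\in D}d=\sum_jn_j\,,
$$
and $U=D$ if and only if $\n=-\n$.
\end{Lem}
\begin{proof}
Let $\mathcal C$ be the irreducible component of the analytic set (\ref{eq:cluster}) that contains $X_\n$. It is a closed analytic curve. The product of the Jacobian and of $\prod_{j<k}(x_j-x_k)(y_j-y_k)$ does not vanish identically on $\mathcal C$, so it has at most countably many zeros there. Choose a line $w=t+i\vartheta$, $t\in\bb R$, that avoids their projections, and continue $X_\n$ along it from some $t_0\ll0$. The continuation can stop at a finite $t$ only if $\rho=1+\max_j(|x_j|,|y_j|)$ becomes unbounded.

Taking absolute values in (\ref{eq:cluster}) we get
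\begin{equation}\label{eq:lower}
\re x_j\,,\ \re y_k\ \ge\ t-N\log(2\rho)\;.
\end{equation}
If $|x_j+y_k|\ge1$ for all $k$, then $\re x_j\le t$. Otherwise $\re x_j\le1-\re y_k$ for some $k$, and (\ref{eq:lower}) applies. The same argument holds for $y_k$, so
\begin{equation}\label{eq:real}
|\re x_j|\,,\ |\re y_k|\ \le\ 1+|t|+N\log(2\rho)\;.
\end{equation}

The logarithmic derivatives of (\ref{eq:cluster}) with respect to $t$ are
$$
\dot x_j+\sum_k\frac{\dot x_j+\dot y_k}{x_j+y_k}=1\,,\qquad\dot y_k+\sum_j\frac{\dot x_j+\dot y_k}{x_j+y_k}=1\;.
$$
Multiply them by $x_j$ and $y_k$ respectively, and add all the equations. The denominators cancel, and we obtain
$$
\dot H=\sum_j(x_j+y_j)\,,\qquad H=\frac12\sum_j\big((x_j+N)^2+(y_j+N)^2\big)\;.
$$
The identity $|z|^2=2(\re z)^2-\re z^2$ and (\ref{eq:real}) give $\rho^2=O(1+t^2+|H|+\log^2\rho)$. Hence $\rho=O(F)$, where $F=(1+t^2+|H|)^{1/2}$. Since $|\dot H|\le2N\rho$, the function $F$ is uniformly Lipschitz. Therefore $\rho=O(1+|t|)$, and the continuation exists for all $t\ge t_0$. By (\ref{eq:lower}), it lies in $\mathcal G$ for large $t$.

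The map $\Phi$ commutes with permutations of the $x_j$, with permutations of the $y_k$, and with the exchange of $x$ and $y$. If $u_j=u_k$ for some $j\ne k$, injectivity on $\mathcal G$ would give $x_j=x_k$, which we have excluded. The same holds for the $d_k$. So the point has a type $(U,D)$.

For the same reason, $U=D$ if and only if $y$ is a fixed permutation of $x$ for all large $t$. By analyticity this is equivalent to the same property for $t\ll0$. By the uniqueness of $X_\n$, that is equivalent to $\n=-\n$.

Finally, (\ref{eq:cluster}) implies $\sum_j(x_j-y_j)\in2\pi i\bb Z$, so this sum is constant along the line. It equals $2\pi i\sum_jn_j$ at one end and $2\pi i\sum_j(u_j-d_j)$ at the other.
\end{proof}

\subsection{Permutation of the labels}

The labels of a free point can be rearranged at will, provided that some auxiliary labels are present. We use one very large label $K$, which interacts with all the others. We also use a long block $B$, which forces $U$ and $D$ to undergo the same permutation.

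\begin{Lem}\label{lem:perm}
Let $U,D\subset\bb Z$ be disjoint, finite, non-empty and of the same cardinality. Let $\iota:U\cup D\to\bb Z$ be injective, and put
$$
\Delta_U=\sum_{u\in U}(\iota u-u)\,,\qquad\Delta_D=\sum_{d\in D}(\iota d-d)\;.
$$
There is a finite set $B\subset\bb Z$, disjoint from $U\cup D$ and from $\iota(U\cup D)$, such that for all large integers $K$ the free points of the two types
\begin{gather*}
\big(U\cup B\cup\{K\},\ D\cup B\cup\{K\}\big)\,,\\
\big(\iota U\cup B\cup\{K+\Delta_D\},\ \iota D\cup B\cup\{K+\Delta_U\}\big)
\end{gather*}
are linked.
\end{Lem}
\begin{proof}
We take $B=\{k_0,k_0+1,\dots,k_1\}$, with $k_0$ and $k_1$ to be chosen. Let $u_1,\dots,u_m$ be the elements of $U\cup B$, let $d_1,\dots,d_m$ be those of $D\cup B$, and let $N=m+1$.

\medskip
\noindent\textit{Step 1. A limiting system.} We construct a path of solutions of
\begin{equation}\label{eq:aux}
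\begin{gathered}
z_j+\log z_j=\lambda+2\pi iu_j\,,\qquad z'_j+\log z'_j=\lambda'+2\pi id_j\,,\\
\lambda+\sum_{j=1}^m\log z_j=\lambda'+\sum_{j=1}^m\log z'_j\;.
\end{gathered}
\end{equation}
Here $\lambda$ is the independent variable. The logarithms are principal at the start and are continued along the path.

In the notation of the Appendix, the first line of (\ref{eq:aux}) is solved by $z_j=\omega_{u_j}(\lambda)$ and $z_j'=\omega_{d_j}(\lambda')$. The second line becomes
\begin{equation}\label{eq:psi}
\Psi(\lambda')+g(\lambda')=\Psi(\lambda)+f(\lambda)\,,
\end{equation}
where
$$
f=\sum_{u\in U}\Log\omega_u\,,\qquad g=\sum_{d\in D}\Log\omega_d\,,\qquad\Psi(\lambda)=\lambda+\sum_{k\in B}\Log\omega_k(\lambda)\;.
$$
By Lemma \ref{lem:omega}, for any $\lambda_0>0$ there is a loop $\gamma$ based at $\lambda_0$ that carries $\omega_k$ to $\omega_{\iota k}$ for all $k\in U\cup D$. It carries $f$ and $g$ to
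$$
\tilde f=\sum_{u\in U}\Log\omega_{\iota u}-2\pi i\Delta_U\,,\qquad\tilde g=\sum_{d\in D}\Log\omega_{\iota d}-2\pi i\Delta_D\;.
$$
We let $\lambda$ run along the real axis from a large value $\lambda_1$ to $\lambda_0$, then along $\gamma$, then back to $\lambda_1$. We must show that (\ref{eq:psi}) has a simple root $\lambda'$ varying continuously along this path.

Put $c=3(1+2\pi|\Delta_U-\Delta_D|)$ and $\Pi=\{\re\lambda\ge\lambda_0-c\,,\ |\im\lambda|\le c\}$. By (\ref{eq:omega}), we can fix $\lambda_0>c$ so large that
$$
|g'|,\,|\tilde g'|\le\tfrac14\ \text{ on }\Pi\,,\qquad|f-g|,\,|\tilde f-\tilde g|\le\tfrac c3\ \text{ on }[\lambda_0,\infty)\;.
$$
Fix $\gamma$. Then fix $k_0$, larger than all elements of $U\cup D$ and $\iota(U\cup D)$, with the following two properties for every $k\ge k_0$. First, $\omega_k$ is holomorphic in a half-plane containing $\Pi$ and a neighbourhood of $\gamma$. Second, $\re\big(e^{i\pi/4}/(1+\omega_k)\big)>0$ on $\Pi$. The latter is possible by (\ref{eq:omega}), since $\lambda+2\pi ik$ is then large and lies in the first quadrant.

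For every $k_1$ it follows that $\re\big(e^{i\pi/4}(\Psi+g)'\big)>\frac25$ on the convex set $\Pi$. So $\Psi+g$ is injective on $\Pi$, and it multiplies distances by at least $\frac25$. Since $\frac25c>\frac c3$, Rouch\'e's theorem on the circle $|\lambda'-\lambda|=c$ shows that, for real $\lambda\ge\lambda_0$, equation (\ref{eq:psi}) has a root in $\Pi$. This root is unique and simple. The same holds with $\tilde f,\tilde g$ in place of $f,g$. This settles the two real parts of the path.

On discs of a fixed small radius centred on $\gamma$, the continuations of $f$ and $g$ are holomorphic and bounded, and they do not depend on $k_1$. On these discs (\ref{eq:omega}) gives
$$
\Psi'=1+\sum_{k=k_0}^{k_1}\frac1{1+\omega_k}=\frac{\log k_1}{2\pi i}+O(1)\,,\qquad k_1\to\infty\;.
$$
We fix $k_1$ large. By Rouch\'e's theorem, for each $\lambda\in\gamma$ equation (\ref{eq:psi}) has exactly one root in the disc centred at $\lambda$, and it is simple. At the two ends of $\gamma$ this root lies in $\Pi$, so it agrees with the root found before.

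We have obtained a path of solutions of (\ref{eq:aux}). They are non-degenerate with respect to $(z,z',\lambda')$, because $z_j,z_j'\ne-1$ and the root of (\ref{eq:psi}) is simple. We fix $\lambda_1$ so large that all $z_j,z'_j$ lie in $\Lambda$ at both ends of the path.

\medskip
\noindent\textit{Step 2. The limit $K\to\infty$.} We replace $(w,x,y)$ by the coordinates
\begin{gather*}
z_j=x_j+y_N\,,\qquad z'_j=x_N+y_j\quad(j\le m)\,,\qquad t=x_N+y_N\,,\\
\lambda=y_N+w-m\Log(-t)\,,\qquad\lambda'=x_N+w-m\Log(-t)\,,
\end{gather*}
where $\im t>0$. Note that $x_j+y_k=z_j+z_k'-t$ for $j,k\le m$.

Consider equations (\ref{eq:labels}) with $u_N=d_N=K$, in which $\Log z_j$ and $\Log z'_j$ are replaced by their continuations. They imply (\ref{eq:cluster}). The equations for $x_j$, $j\le m$, are
$$
z_j+\log z_j+\sum_{k\le m}\Log\Big(1-\frac{z_j+z'_k}t\Big)=\lambda+2\pi iu_j\,,
$$
and those for $y_j$ are analogous. The difference of the equations for $y_N$ and $x_N$ is the second line of (\ref{eq:aux}). Their half-sum is
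$$
t+\Log t-m\Log(-t)=2\pi iK+\frac12\Big(\lambda+\lambda'-\sum_{j\le m}(\log z_j+\log z'_j)\Big)\;.
$$
Near the path of Step 1, the last equation determines $t=2\pi iK+O(\log K)$ as a holomorphic function of the other variables. What remains is an $O(1/K)$ perturbation of (\ref{eq:aux}). Hence for large $K$ we get a path of solutions of (\ref{eq:cluster}), locally holomorphic in $\lambda$.

Both endpoints are free, because $z_j,z'_j\in\Lambda$ and all the other sums $x_j+y_k$ have imaginary part $\pm2\pi K+O(\log K)$ and real part $O(\log K)$. In particular, the Jacobian of (\ref{eq:cluster}) is a holomorphic function of $\lambda$ that does not vanish identically. After a small deformation, the path consists of regular points.

The initial point has the first of the two types in the statement. At the final point $\log z_j=\Log z_j-2\pi i(\iota u_j-u_j)$ if $u_j\in U$, and $\log z_j=\Log z_j$ if $u_j\in B$. The same holds for $z'_j$, with $D$ in place of $U$. Passing to principal logarithms, the label $u\in U$ becomes $\iota u$ and the label of $y_N$ becomes $K+\Delta_U$. Likewise $d\in D$ becomes $\iota d$ and the label of $x_N$ becomes $K+\Delta_D$. Lemma \ref{lem:free} concludes the proof.
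\end{proof}

\section{Monodromy of the TBA}

The cluster equations preserve the number of roots. To change it, we move the roots from $\pm\frac{i\pi}6$ to the origin, where they can pinch the contour.

Fix two sets of $N\ge0$ integers, $U=\{u_j\}$ and $D=\{d_j\}$. Let $0\le s<\frac\pi6$, let $\zeta$ vary in a compact subset of the half-plane $\re\zeta\ge1$, and put
\begin{equation}\label{eq:r}
r=\frac{i\mu+Nh+\zeta}{\cos s}\,,\qquad h=\ell(2is)=\log\frac{\sqrt3+2\sin2s}{\sqrt3-2\sin2s}\ \ge0\;.
\end{equation}
We will only use values of $s$ for which $h=O(\log\mu)$. We parametrize the roots by
\begin{equation}\label{eq:pq}
a_j=i\arccos\Big(\cos s-\frac{\zeta-p_j}r\Big)\,,\qquad b_j=-i\arccos\Big(\cos s-\frac{\zeta-q_j}r\Big)\,,
\end{equation}
with $(p,q)$ in the polydisc
$$
\mathcal P=\big\{|p_j-2\pi iu_j|<\tfrac12\,,\ |q_j-2\pi id_j|<\tfrac12\big\}\;.
$$
For large $M$ the arguments of $\arccos$ lie in the upper half-plane. We take the principal branch, so $(p,q)$ are holomorphic coordinates.

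We have $r\cosh a_j=i\mu+Nh+p_j$ and $r\cosh b_j=i\mu+Nh+q_j$. Hence the logarithmic form of (\ref{eq:roots}) is
\begin{equation}\label{eq:fixed}
\begin{aligned}
p_j-2\pi iu_j&=\sum_k\big(\ell(a_j-b_k)-h-\ell(a_j-a_k)\big)-\delta(a_j)\,,\\
q_j-2\pi id_j&=\sum_k\big(\ell(a_k-b_j)-h+\ell(b_j-b_k)\big)-\delta(b_j)\;.
\end{aligned}
\end{equation}
Suppose that the right hand sides are bounded by $\frac18$ on $\mathcal P$. Then (\ref{eq:fixed}) is equivalent to (\ref{eq:roots}) on $\mathcal P$. By Cauchy's estimates, it is the fixed point equation of a contraction of the closed polydisc of radius $\frac18$. So it has a unique solution in $\mathcal P$, and this solution is regular.

This is the case for $s=0$ and large $M$. Indeed $a_j,b_j=O(\mu^{-1/2})$, so that
\begin{equation}\label{eq:Anear}
A(\theta)=e^{r\cosh\theta}\big(1+O(\mu^{-1/2})\big)\quad\text{on }\Sigma_0\;.
\end{equation}
By (\ref{eq:decay}), Lemma \ref{lem:delta} applies on $\Gamma_0$, and the right hand sides of (\ref{eq:fixed}) are $O(\mu^{-1/2})$.

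\begin{Def}
The \textit{threshold solution} $T_M(U,D)$ is the solution so obtained at $s=0$, $r=i\mu+\zeta$. We write $(U,D)\sim(U',D')$ if $T_M(U,D)$ and $T_M(U',D')$ are connected for all large $M$.
\end{Def}

The choice of $\zeta$ is irrelevant here, since the half-plane $\re\zeta\ge1$ is convex. We can now prove our main result.

\begin{Thm}\label{thm:main}
The levels $\n$ and $\n'$ are connected if and only if they have the same spin and are both symmetric or both non-symmetric. In that case, for any $\rho>0$, the path of continuation can be chosen in the region $|r|>\rho$, $\re r\ge-1$, $\im r\ge0$.
\end{Thm}
\begin{proof}
The identities $rP=\mathrm{const}$ and $Y(\theta)=Y(-\theta)$ persist under analytic continuation. So the conditions are necessary, by Lemma \ref{lem:invariants}.

For the converse we use the two technical Lemmas \ref{lem:transport} and \ref{lem:pair} below. Call $\sum_{u\in U}u-\sum_{d\in D}d$ the spin of the pair $(U,D)$.

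By Lemmas \ref{lem:lift}, \ref{lem:free}, \ref{lem:escape} and \ref{lem:transport}, each level $\n$ is connected with some $T_M(U,D)$ for all large $M$. The pair $(U,D)$ has the same spin as $\n$, and $U=D$ if and only if $\n$ is symmetric. (For $\n=\emptyset$ this is clear, with $U=D=\emptyset$.) By Lemmas \ref{lem:lift}, \ref{lem:free} and \ref{lem:transport}, two pairs are equivalent whenever free points of those types are linked.

By Lemma \ref{lem:pair},
$$
(U,D)\sim(U\setminus D,\ D\setminus U)\;.
$$
Thus every symmetric level is connected with the ground state. It remains to show that all pairs of \textit{disjoint, non-empty} sets with a given spin are equivalent.

Let $(U,D)$ be such a pair. We add the common labels $B\cup\{K\}$ by Lemma \ref{lem:pair}, apply Lemma \ref{lem:perm}, and remove $B$ by Lemma \ref{lem:pair}. For every injection $\iota$ and all large $K$ this gives
\begin{equation}\label{eq:move}
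(U,D)\sim\big(\iota U\cup\{K+\Delta_D\},\ \iota D\cup\{K+\Delta_U\}\big)\;.
\end{equation}

Let $\iota$ move one element of $U$ outside $U\cup D$ and fix all the other elements. Then $\Delta_U\ne0=\Delta_D$. So the right hand side of (\ref{eq:move}) is a pair of disjoint sets with the same spin, each with one more element. Hence it is enough to compare two pairs $(U,D)$ and $(U',D')$ of the same cardinality.

Choose $\iota$ such that $\iota U=U'$ and $\iota D=D'$. Equality of the spins means that $\Delta_U=\Delta_D$. The two new labels in (\ref{eq:move}) then coincide, and Lemma \ref{lem:pair} removes them. We get $(U,D)\sim(U',D')$.

Only finitely many steps have been used, so one large $M$ serves for all of them. All the paths lie in $\re r\ge-1$, $\im r\ge0$, and they go to infinity with $M$.
\end{proof}

\begin{Lem}\label{lem:transport}
Let $N\ge1$. There is a free point $X$ of type $(U,D)$ such that $T_M(U,D)$ and $Z_M(X)$ are connected for all large $M$.
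\end{Lem}
\begin{proof}
Put $\zeta=R$ in (\ref{eq:r}), and let $s$ increase from $0$ to
$$
s_*=\frac\pi6-\frac{\sqrt3\,J}\mu\,,
$$
where $J$ is a large constant. The implied constants below do not depend on $J$, provided that $M$ is large in terms of $J$. Along this path $r\in Q$ and $|r|\ge\mu$, so $\delta=O(\mu^{-1/2})$.

For $s\le\frac\pi{12}$, formula (\ref{eq:pq}) shows that $a_j-is$ and $b_j+is$ are $O(\mu^{-1/2})$. So the right hand sides of (\ref{eq:fixed}) are $O(\mu^{-1/2})$.

For $\frac\pi{12}\le s\le s_*$, the same differences are $O(1/\mu)$, while $\frac\pi3-2s\ge2\sqrt3J/\mu$. For large $J$, the segment from $2is$ to $a_j-b_k$ therefore lies in the strip $|\im\theta|<\frac\pi3$, and $\ell'=O(\mu/J)$ on it. So the right hand sides of (\ref{eq:fixed}) are $O(1/J)$.

Hence, for large $J$ and $M$, we have a continuous family of regular solutions starting from $T_M(U,D)$. Let $M\to\infty$ at its endpoint $s=s_*$. Then
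$$
r\cos s_*=\frac{\sqrt3}2r+iJ+o(1)\,,\qquad h=\log\frac\mu J+o(1)\,,\qquad\sqrt3\,r=2i\mu\,(1+o(1))\;.
$$
In the variables (\ref{eq:xy}) and (\ref{eq:w}) this gives
\begin{gather*}
x_j=iJ-R+p_j+o(1)\,,\qquad y_j=iJ-R+q_j+o(1)\,,\\
w=iJ-R+N\Log(2iJ)+o(1)\;.
\end{gather*}
Every limit point $X$ of $(w,x,y)$ solves (\ref{eq:cluster}). It is free for large $J$, because $x_j+y_k=2iJ+O(1)$. Since $p_j=2\pi iu_j+O(1/J)$ and $q_j=2\pi id_j+O(1/J)$, its labels are $u_j,d_j$. The map $\Phi$ is injective on the polydisc $\mathcal P$ translated by $iJ-R$, so the limit point is unique. Thus $(w,x,y)\to X$. By local uniqueness near the regular point $X$, for large $M$ the endpoint belongs to the same branch as $Z_M(X)$.
\end{proof}

The last lemma is a rigorous version, at large volume, of the pinching mechanism of \cite{dt1}.

\begin{Lem}\label{lem:pair}
If $k\in\bb Z\setminus(U\cup D)$, then $(U,D)\sim(U\cup\{k\},D\cup\{k\})$.
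\end{Lem}
\begin{proof}
We continue $T_M(U,D)$ along the circle
$$
r=i\mu+\zeta\,,\qquad\zeta=2\pi ik+e^{2i\psi}\,,\qquad0\le\psi\le\pi\;.
$$
On the disc $|\zeta-2\pi ik|\le1$, the differences $\zeta-p_j$ and $\zeta-q_j$ do not vanish. So the parametrization (\ref{eq:pq}), with $s=0$, extends holomorphically to this disc, and (\ref{eq:Anear}) remains true.

Put $\theta=e^{-i\pi/4}\sqrt{2/\mu}\;\xi$. Near the origin, $\Gamma_0$ is the real $\xi$-axis. As $M\to\infty$,
$$
A\to-e^{\zeta+\xi^2}
$$
locally uniformly in $\xi$. The function $1-e^{\zeta+\xi^2}$ has the simple zeros $\xi=\pm ie^{i\psi}$, and all its other zeros satisfy $|\xi|^2\ge2\pi-1>4$.

Let $\Gamma_\psi$ be the image of $\Gamma_0$ under the homeomorphism
\begin{equation}\label{eq:twist}
\xi\mapsto\xi\,e^{i\psi\eta(|\xi|)}\,,\qquad\eta(t)=\max\big(0,\min(1,2-t)\big)\;.
\end{equation}
It meets the unit circle only at $\pm e^{i\psi}$, so it avoids the two zeros above. It also avoids the others: a zero with real $\xi$ has $\xi^2=-\re\zeta\le1$. By (\ref{eq:decay}), applied to $i\mu$, we have on $\Gamma_0$
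$$
|1/A|\le2e^{|\zeta|}e^{-\mu(\cosh\sigma-1)/8}\;.
$$
It follows that $|1+A|$ is bounded from below on $\Gamma_\psi$, uniformly for large $M$. The winding number of $1+1/A$ along $\Gamma_\psi$ is zero for $\psi=0$, and hence for all $\psi$. So Lemma \ref{lem:delta} applies on $\Gamma_\psi$ with $\e=O(\mu^{-1/2})$, and (\ref{eq:fixed}) gives a continuous family of regular solutions.

At $\psi=\pi$ the volume has returned to its initial value, but the contour is $\Gamma_\pi$. By Hurwitz's theorem, $1+Y$ has exactly two zeros $a_0,b_0$ in the disc $|\xi|\le2$. They are simple and lie at $\xi=i+o(1)$ and $\xi=-i+o(1)$ respectively. The function $Y$ has no zeros or poles in this disc.

The map (\ref{eq:twist}) preserves the orientation, and for $\psi=\pi$ it exchanges $\pm i$. Thus $a_0$ is on the left of $\Gamma_0$ and on the right of $\Gamma_\pi$, and the opposite holds for $b_0$. So the cycle $\Gamma_\pi-\Gamma_0$ has index $-1$ around $a_0$ and $+1$ around $b_0$. Since $|Y|>1$ on $\Gamma_0$, the function $L$ is defined on $\Gamma_0$ too. For $G$ holomorphic on $\Sigma_0$, an integration by parts gives
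$$
\int_{\Gamma_\pi}G'L\,d\theta-\int_{\Gamma_0}G'L\,d\theta=2\pi i\big(G(a_0)-G(b_0)\big)\;.
$$
We apply this with $G(\theta')=\ell(\theta-\theta')$ and obtain
$$
\delta(\theta)=\ell(\theta-a_0)-\ell(\theta-b_0)+\tilde\delta(\theta)\,,\qquad\tilde\delta(\theta)=-\frac1{2\pi}\int_{\Gamma_0}\varphi(\theta-\theta')L(\theta')\,d\theta'\;.
$$
Hence $Y$ solves (\ref{eq:A})--(\ref{eq:roots}) on $\Gamma_0$ with the additional roots $a_0,b_0$. The choices $G=\sinh$ and $G=\cosh$ produce the corresponding terms in $E$ and $P$.

Moreover $\tilde\delta=O(\mu^{-1/2})$, so it is the small solution of Lemma \ref{lem:delta}. The new roots have the form (\ref{eq:pq}), with $p_0,q_0=\zeta-1+o(1)=2\pi ik+o(1)$. By uniqueness, we have arrived at $T_M(U\cup\{k\},D\cup\{k\})$.
\end{proof}

\subsection{The case of the ground state}

The ground state is symmetric, and every symmetric level has spin zero. Theorem \ref{thm:main} and Lemma \ref{lem:invariants}(ii) therefore describe exactly which levels the procedure of Dorey and Tateo reaches.

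\begin{Cor*}
The solution $Y$ of (\ref{eq:ground}) can be continued to $Y_\n$ if and only if $\n=-\n$. For all such $\n$, the energies $E_\n(r)$ are branches of one analytic function.
\end{Cor*}

For example, the three-particle level $\{-2,0,2\}$ is reached from the ground state. The level $\{-3,1,2\}$ is not, although its spin is zero.

\section{Concluding Remarks}

We have classified the levels of the Lee-Yang TBA up to analytic continuation in the volume. There is one class for each non-zero spin, and there are two classes for spin zero. All these connections already take place in an arbitrarily small neighbourhood of $r=\infty$.

Our results concern the solutions of the TBA equations. We have not used, or proved, their identification with the spectrum of a Hamiltonian. The positive part of Theorem \ref{thm:main} holds in particular for the energies. The negative part refers to the continuation of the triple $(Y,E,P)$; we have not shown that every continuation of $E$ alone comes from a continuation of the triple.

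The proof rests on the smallness of the integral term and on the local form of $S$ near one simple pole. It is natural to ask whether the same classification holds for the models with several particles studied in \cite{dt2}, where poles of higher order appear.

\section{Appendix}

We recall here some classical properties of the Wright $\omega$ function; see \cite{corless}.

The map $z\mapsto z+\Log z$ sends $\bb C\setminus(-\infty,0]$ conformally onto the plane with the two slits $\{\re\nu\le-1\,,\ \im\nu=\pm\pi\}$. Its inverse is denoted by $\omega(\nu)$. It tends to $-1$ at the tips of the slits, and it satisfies
\begin{equation}\label{eq:omega}
(\Log\omega)'=\frac1{1+\omega}\,,\qquad\omega(\nu)=\nu+O(\log|\nu|)\;.
\end{equation}
The second relation holds as $\nu\to\infty$ with $\re\nu\ge0$ or $\im\nu\ge2\pi$.

We put $\omega_k(\lambda)=\omega(\lambda+2\pi ik)$ for $k\in\bb Z$. For $\re\lambda>-1$, these numbers are all the roots of the equation $ze^z=e^\lambda$.

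\begin{Lem}\label{lem:omega}
Let $I\subset\bb Z$ be finite, let $\iota:I\to\bb Z$ be injective, and let $\lambda_0>0$. There is a loop based at $\lambda_0$, avoiding the points $-1+i\pi+2\pi i\bb Z$, along which $\omega_k$ continues to $\omega_{\iota k}$ for all $k\in I$. Along this loop $\Log\omega_k$ continues to $\Log\omega_{\iota k}-2\pi i(\iota k-k)$.
\end{Lem}
\begin{proof}
The function $ze^z$ is a covering over $\bb C\setminus\{0,-1/e\}$, and its only critical point $z=-1$ is simple. So the roots $\omega_k$ continue along every path that avoids the stated points.

As $\lambda$ tends to $-1+i\pi-2\pi ik$ from the right, $\omega_{k-1}$ and $\omega_k$ tend to $-1$, while all the other $\omega_j$ are holomorphic at that point. A loop that approaches the point from the right, encircles it and returns therefore exchanges $\omega_{k-1}$ and $\omega_k$, and fixes the other roots. These transpositions generate all permutations of $\bb Z$ with finite support, and $\iota$ extends to such a permutation.

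The last statement follows from $\Log\omega_k=\lambda+2\pi ik-\omega_k$.
\end{proof}

\begin{thebibliography}{BeDP15}

\bibitem[BeDP15]{bajnok}
Z.~Bajnok, O.~el Deeb and P.~A.~Pearce.
Finite-volume spectra of the Lee-Yang model.
\textit{JHEP} 04 (2015) 073; arXiv:1412.8494.

\bibitem[BLZ97]{blz}
V.~V.~Bazhanov, S.~L.~Lukyanov and A.~B.~Zamolodchikov.
Integrable quantum field theories in finite volume: excited state energies.
\textit{Nucl. Phys. B} 489 (1997) 487--531; hep-th/9607099.

\bibitem[BW69]{wu}
C.~M.~Bender and T.~T.~Wu.
Anharmonic oscillator.
\textit{Phys. Rev.} 184 (1969) 1231--1260.

\bibitem[CJ02]{corless}
R.~M.~Corless and D.~J.~Jeffrey.
The Wright $\omega$ function.
In \textit{Artificial Intelligence, Automated Reasoning, and Symbolic Computation}, Lecture Notes in Comput. Sci. 2385, Springer (2002) 76--89.

\bibitem[DT96]{dt1}
P.~Dorey and R.~Tateo.
Excited states by analytic continuation of TBA equations.
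\textit{Nucl. Phys. B} 482 (1996) 639--659; hep-th/9607167.

\bibitem[DT98]{dt2}
P.~Dorey and R.~Tateo.
Excited states in some simple perturbed conformal field theories.
\textit{Nucl. Phys. B} 515 (1998) 575--623; hep-th/9706140.

\bibitem[EG09]{eremenko}
A.~Eremenko and A.~Gabrielov.
Analytic continuation of eigenvalues of a quartic oscillator.
\textit{Comm. Math. Phys.} 287 (2009) 431--457.

\bibitem[Zam90]{zamo}
Al.~B.~Zamolodchikov.
Thermodynamic Bethe ansatz in relativistic models: scaling 3-state Potts and Lee-Yang models.
\textit{Nucl. Phys. B} 342 (1990) 695--720.

\end{thebibliography}

\end{document}
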